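\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{times}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tb}{\mathbf{T}}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\edges}{\mathrm{Edges}}
\newcommand{\rate}{\mathrm{Rates}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\init}{\mathrm{Init}}
\newcommand{\goal}{\mathrm{Goal}}
\newcommand{\rmax}{\mathrm{rmax}}
\newcommand{\cmax}{\mathrm{cmax}}
\newcommand{\effect}[1]{\mathsf{Effect}(#1)}
\newcommand{\duration}[1]{\mathsf{duration}(#1)}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\rhadp}{RHA\ensuremath{{}^{\geq 0}}\xspace}
\newcommand{\shadp}{SHA\ensuremath{{}^{\geq 0}}\xspace}
\newcommand{\nexp}{\textsc{NExpTime}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
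\newtheorem{problem}{Problem}
\newenvironment{proof}{\noindent{\it Proof.}\hspace*{.3cm}}
  {\hfill$\Box$\par\medskip}

\title{Time-bounded Reachability for Hybrid Automata:\\
  A Short Proof by Linear Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the \emph{time-bounded reachability problem} for
  rectangular hybrid automata whose rates are non-negative
  (\rhadp). Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell
  proved that it is \nexp-complete~\cite{BDGORW12}. We give a short,
  self-contained proof of their theorem. For the upper bound, we
  observe that a long run with $n$ variables contains $n+2$
  consecutive loops of a suitable kind. Their effects are linearly
  dependent, so one loop can be deleted if the delays of the others
  are rescaled. This also improves the bound on the length of
  witnesses. For the lower bound, we write stacks in a negative base,
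  so that each stack operation takes a single location, and three
  variables suffice.
\end{abstract}

\section{Introduction}

\emph{Hybrid automata}~\cite{Hen96} model discrete controllers that
act on continuous quantities. They have finitely many locations and
real variables; each location prescribes how fast the variables may
change, and edges test and reset them. Reachability is undecidable
for this model, even when every rate is $0$ or $1$~\cite{HKPV98}.

One remedy, explored for timed automata in~\cite{ORW09}, is to bound
the \emph{duration} of the runs. This does not bound their number of
steps, since delays can be arbitrarily small. Brihaye et al.\
nevertheless showed that time-bounded reachability is decidable for
\emph{rectangular hybrid automata with non-negative rates}
(\rhadp)~\cite{BDGORW11}, and then that it is
\nexp-complete~\cite{BDGORW12} (see also the conference
version~\cite{BDGORW13}).

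The heart of their theorem is that every time-bounded run can be
replaced by one of at most exponential length. The proof
in~\cite{BDGORW12} adds self-loops to the automaton and builds a
product with regions that predict whether a null variable will stay
null. It then decomposes runs on four nested levels, and iterates a
\emph{contraction operator} that moves delays to earlier visits of
the same location. Non-singular rates are handled afterwards, by
averaging. The lower bound simulates a Turing machine with five
variables and four arithmetic gadgets.

We simplify both halves. \emph{First}, we obtain the length bound
from one use of the pigeonhole principle and one linear dependence.
The automaton is not modified, no delay is moved from one step to
another, and singular and non-singular rates are treated together.
For a time bound $\tb$, variables $X$, locations $\loc$, maximal rate
$\rmax$ and maximal constant $\cmax\geq1$, the bound
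of~\cite{BDGORW12},
\[
  24\,(\tb\cdot\rmax+1)\cdot|X|^2\cdot|\loc|^2\cdot(2\,\cmax+1)^{2|X|},
\]
drops to $(\tb\cdot\rmax+1)\cdot(|X|+2)\cdot|\loc|\cdot 7^{|X|}$.
\emph{Second}, we cover rate intervals such as $[1,+\infty)$. The
definitions of~\cite{BDGORW12} allow them, but the argument given
there uses a finite bound on all rates. They cost us one more lemma.
\emph{Third}, we prove hardness with three variables and one location
per stack operation.

Several ingredients are borrowed. From~\cite{BDGORW11,BDGORW12} we
keep the time windows shorter than $1/\rmax$, the attention paid to
null values and to the first and last resets in a window, the final
appeal to linear programming, and the view of a tape as two
numbers. The last idea is older, see e.g.~\cite{Moo90}. Our regions
are a coarse form of those of~\cite{AD94}, and following the interval
of possible values of a variable is an idea from~\cite{HKPV98}. The
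way we eliminate a loop is the usual step in the proof of
Carath\'eodory's theorem for cones (see~\cite{Sch86}). Scaling and
cone arguments have also been applied to multi-mode
systems~\cite{ATW12} and to continuous vector addition
systems~\cite{AGLP22}, which have no resets. What we add is a choice
of loops for which this step is sound in the presence of guards and
resets.

Section~\ref{sec:rescaling} proves the length bound,
Section~\ref{sec:complexity} the completeness theorem, and
Section~\ref{sec:fixpoints} records the consequence for fixpoint
computations.

\section{Definitions}

Let $\mathcal{I}$ consist of the non-empty real intervals whose
finite endpoints are integers. A \emph{guard} over a finite set $X$
of variables is a finite conjunction of constraints $x\in I$, with
$x\in X$ and $I\in\mathcal{I}$.

\paragraph{Rectangular and singular hybrid automata}
An \rhadp is a tuple $\cH=(X,\loc,\edges,\rate,\inv,\init)$. Here
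$\loc$ is a finite set of \emph{locations}, of which those in $\init$
are \emph{initial}. Each location $\ell$ has a guard $\inv(\ell)$,
its \emph{invariant}, and for each $x\in X$ an interval
$\rate(\ell)(x)\in\mathcal{I}$ contained in $[0,+\infty)$. The finite
set $\edges$ consists of tuples $(\ell,g,Y,\ell')$, with source
$\ell$, target $\ell'$, guard $g$ and \emph{reset set} $Y\subseteq
X$. We say that $\cH$ has \emph{bounded rates} if all rate intervals
are bounded, and is \emph{singular} (an \shadp) if they are all
singletons. We write $\rmax$ for the largest finite endpoint of a
rate interval, and $\cmax$ for the least positive integer such that
all finite endpoints in guards and invariants lie in
$[-\cmax,\cmax]$. All numbers are written in binary.

\paragraph{Semantics}
A \emph{state} is a pair $(\ell,\nu)\in\loc\times\reals^X$. A
\emph{step} is a triple $(t,r,e)$ made of a delay $t\geq 0$, an edge
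$e=(\ell,g,Y,\ell')$ and a vector $r$ with $r(x)\in\rate(\ell)(x)$
for all $x$. Applied to $(\ell,\nu)$, it has \emph{entry valuation}
$\nu$ and \emph{exit valuation} $\nu+tr$, and it leads to
$(\ell',\nu')$, where $\nu'$ is $\nu+tr$ with the variables of $Y$
set to $0$. It is \emph{legal} if the entry and exit valuations
satisfy $\inv(\ell)$ and the exit valuation satisfies $g$. By
convexity, the invariant then holds throughout the delay.

A \emph{run} is a sequence
$\rho=s_0,(t_1,r_1,e_1),s_1,\ldots,(t_m,r_m,e_m),s_m$ in which the
$i$-th step is legal and leads from $s_{i-1}$ to $s_i$. Its
\emph{positions} are $0,\ldots,m$, and its \emph{length} is
$|\rho|=m+1$. For a run, or any sequence of steps, we let
\[
  \duration{\rho}=\sum_i t_i,\qquad
  \effect{\rho}=\sum_i t_i\cdot(1,r_i)\ \in\ \reals^{1+|X|}.
\]
The effect thus lists the duration and the total growth of each
variable, resets being ignored. Two runs are \emph{equivalent} if
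they have the same first state, last state and duration.

\paragraph{Time-bounded reachability}
We study the following question.

\begin{problem}[Time-bounded reachability]\label{prob:tbr}
  The input is an \rhadp $\cH$, a location $\goal$ and a bound
  $\tb\in\IN$. Is there a run of duration at most $\tb$ that starts
  in an initial location, with all variables null, and ends in
  $\goal$?
\end{problem}

\section{Rescaling runs}
\label{sec:rescaling}

In this section we show that every run of duration at most $\tb$ is
equivalent to a run of at most exponential length. We fix an \rhadp
$\cH$ with $n$ variables. We first assume that it has bounded rates,
and lift this assumption at the end of the section.

\paragraph{Regions and colours}
The integers in $[-\cmax,\cmax]$ cut the real line into $4\,\cmax+3$
points and open intervals, which we call \emph{regions}. Guards and
invariants depend only on the region of each variable.

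Call a sequence of steps $\rho$ \emph{brief} if
$\rmax\cdot\duration{\rho}<1$. Along a brief sequence each variable
grows by less than $1$ in total. In particular, \emph{once it has
been reset, it stays in $[0,1)$}. The \emph{colour} of a position in
a brief run $\rho$ consists of the current location and, for each
variable $x$, of a triple:
\begin{itemize}
\item the region of the current value of $x$;
\item one bit telling whether $x$ is reset earlier in $\rho$;
\item one bit telling whether $x$ is reset later in $\rho$.
\end{itemize}
At position $i$, `earlier' refers to the steps $1,\ldots,i$, and
`later' to the other steps.

\begin{lemma}\label{lem:colours}
  At most $|\loc|\cdot 7^n$ colours occur in a brief run.
\end{lemma}
\begin{proof}
  As long as $x$ has not been reset, its two bits are constant and
  its value grows by less than $1$, so it visits at most three
  regions. Afterwards, its region is $\{0\}$ or $(0,1)$ and only the
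  second bit can vary. So $x$ has at most $3+4$ triples.
\end{proof}

\paragraph{Deleting a loop}
Suppose that there is one variable, and that three loops have effects
$(t,t)$, $(t,2t)$ and $(t,3t)$. Deleting the second loop and
multiplying the delays of the other two by $3/2$ does not change the
total effect. Colours are designed so that such a change also keeps
all steps legal.

\begin{proposition}\label{prop:rescale}
  If some colour occurs at $n+3$ positions of a brief run $\rho$,
  then $\rho$ is equivalent to a run with fewer steps.
\end{proposition}
\begin{proof}
  Cut $\rho$ at these positions:
  \[
    \rho=\alpha\cdot\sigma\cdot\beta,\qquad
    \sigma=\lambda_1\cdots\lambda_{n+2}.
  \]
  Each \emph{loop} $\lambda_j$ has at least one step, and starts and
  ends with the given colour. The $n+2$ effects of the loops lie in
  $\reals^{n+1}$, so there are reals $a_j$, not all null, with
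  \[
    \textstyle\sum_j a_j\cdot\effect{\lambda_j}=0 .
  \]
  After dividing by a coefficient of largest absolute value, we have
  $a_j\leq 1$ for all $j$, with equality for some $j$. Delete the
  loops with $a_j=1$. In every other loop $\lambda_j$, multiply all
  delays by $1-a_j>0$, keeping the edges and the rates. This turns
  $\sigma$ into a sequence $\sigma'$ with fewer steps and the same
  effect. The edges of $\rho'=\alpha\cdot\sigma'\cdot\beta$ still
  form a path with the same ends, and $\rho'$ has the same duration
  as $\rho$.

  Apply the steps of $\rho'$ from the first state of $\rho$. We show
  that, in every remaining step, the entry and exit values of each
  variable $x$ lie in the same regions as they did in $\rho$, and
  that the final value of $x$ is unchanged. It follows that $\rho'$
  is a run equivalent to $\rho$. Nothing changes along $\alpha$, and
  for the rest there are two cases.
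  \begin{enumerate}
  \item \emph{$x$ is not reset in $\sigma$.} As $\sigma$ and
    $\sigma'$ have the same effect, both take $x$ monotonically from
    the same value $u$ to the same value $v$. The two ends of
    $\sigma$ have the same colour, so $u$ and $v$ lie in one region,
    and $x$ stays in that region along both $\sigma$ and $\sigma'$.
    Along $\beta$, the values of $x$ are unchanged.

  \item \emph{$x$ is reset in $\sigma$.} The two ends of $\sigma$
    carry the same bits, so $x$ is also reset in $\alpha$ and in
    $\beta$. Because of the reset in $\beta$, its final value is
    unchanged. Because of the reset in $\alpha$, it stays in $[0,1)$
    after $\alpha$, in both $\rho$ and $\rho'$. So we only have to
    check that $\rho$ and $\rho'$ agree on whether $x$ is null. They
    agree at the end of $\alpha$. A remaining step $(t,r,e)$
    preserves the agreement: $x$ is null on exit iff it is null on
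    entry and $t\cdot r(x)=0$, which is not affected by a positive
    factor on $t$, and the edge then performs the same resets. A
    deleted loop preserves it too, since in $\rho$ the variable $x$
    has the same region at both ends of that loop.
  \end{enumerate}
\end{proof}

We let $F(\cH,\tb)=(\tb\cdot\rmax+1)\cdot(n+2)\cdot|\loc|\cdot 7^n$.

\begin{theorem}\label{theo:length}
  In an \rhadp $\cH$ with bounded rates, every run of duration at
  most $\tb$ is equivalent to a run of length at most $F(\cH,\tb)$.
\end{theorem}
\begin{proof}
  Take an equivalent run of minimal length, and group its positions
  $i$ by the value of $\lfloor\rmax\cdot(t_1+\cdots+t_i)\rfloor$.
  There are at most $\tb\cdot\rmax+1$ groups. Each is the set of
  positions of a brief sub-run, which we colour on its own. By
  minimality and Proposition~\ref{prop:rescale}, no colour occurs
  more than $n+2$ times in it. Lemma~\ref{lem:colours} gives the
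  bound.
\end{proof}

\paragraph{Unbounded rates}
We now allow rate intervals that are unbounded, and keep the
definition of brief sequences. A variable can then leave $[0,1)$
right after a reset, so Case~2 above needs more information in the
colours.

Fix a brief sequence of steps and a variable $x$. At each position
after the first reset of $x$, let $V$ be the set of values that $x$
can have if we keep the delays and the edges, but choose the rates of
$x$ since that reset freely, subject to the constraints on $x$ in the
rates, guards and invariants. At first $V=\{0\}$. A step with delay
$t$ and edge $e=(\ell,g,Y,\ell')$ replaces $V$ by
\[
  \big((V\cap I)+t\cdot J\big)\cap I\cap G ,
\]
where $J=\rate(\ell)(x)$, and $I$ and $G$ are the intervals to which
$\inv(\ell)$ and $g$ confine $x$. If $x\in Y$ and this set is not
empty, it is then replaced by $\{0\}$. So $V$ is always an
interval. Its \emph{shape} says whether it is empty and, if not,
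gives for each endpoint its region and whether it belongs to $V$. We
count $+\infty$ in the rightmost region.

\begin{lemma}\label{lem:shape}
  In brief sequences, the shape of $V$ after a step $(t,r,e)$ depends
  only on its shape before the step, on $e$, and on whether $t>0$.
\end{lemma}
\begin{proof}
  The shape tells how the endpoints compare with the integers of
  $[-\cmax,\cmax]$, so it determines the shape of an intersection
  with $I$ or $G$. Resets and null delays are immediate. For $t>0$,
  adding $t\cdot J$ moves an endpoint $u$ to $u+ta$, where $a$ is the
  corresponding endpoint of $J$, and the new endpoint is attained iff
  $u$ and $a$ are. If $u$ or $a$ is infinite, the new region is the
  rightmost one. If $a=0$, the region does not change. In the
  remaining case, note that the endpoint was an integer when it was
  last set by a reset or an intersection. Since then it has moved up
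  at speed at most $\rmax$, hence by less than $1$, the present step
  included. So $u<u+ta<\lfloor u\rfloor+1$: the endpoint passes to
  the next region if its region was a point, and keeps its region
  otherwise.
\end{proof}

\begin{corollary}\label{cor:length}
  Theorem~\ref{theo:length} holds for every \rhadp if $7$ is replaced
  by $16\,(4\,\cmax+3)^3$ in the definition of $F(\cH,\tb)$.
\end{corollary}
\begin{proof}
  Add to each colour the shape of $V$, for every variable already
  reset. Along a run, $V$ contains the actual value of the variable,
  so it is not empty. With $K=4\,\cmax+3$, there are thus at most
  $|\loc|\cdot(4K\cdot(2K)^2)^n$ colours. This count replaces
  Lemma~\ref{lem:colours}.

  In Proposition~\ref{prop:rescale}, only Case~2 used bounded
  rates. In that case $x$ is reset in $\alpha$ and in $\beta$. The
  sets $V$ have the same shapes at corresponding positions of $\rho$
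  and $\rho'$: this is preserved across a remaining step by
  Lemma~\ref{lem:shape}, and across a deleted loop because its ends
  have the same colour. So, in $\rho'$, the set $V$ is not empty
  after the last reset of $x$. We can therefore choose new rates for
  $x$, between its first and last resets, that meet all constraints
  on $x$ there. Elsewhere $x$ behaves as in $\rho$. Every constraint
  concerns a single variable, so these choices do not interfere with
  one another or with Case~1. The proof of Theorem~\ref{theo:length}
  now applies unchanged.
\end{proof}

\section{Time-bounded reachability is NEXPTIME-complete}
\label{sec:complexity}

We can now prove the theorem of Brihaye et al.

\begin{theorem}\label{theo:main}
  Time-bounded reachability for \rhadp is \nexp-complete. It is
  already \nexp-hard for \shadp with three variables.
\end{theorem}

We give the algorithm first, and then the reduction.

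\paragraph{An \nexp algorithm}
The bound of Corollary~\ref{cor:length} is exponential in the size of
the input. Guess a path $e_1,\ldots,e_m$ from an initial location to
$\goal$, with $m$ below that bound, and guess which steps have a
positive delay. Write $e_i=(\ell_{i-1},g_i,Y_i,\ell_i)$. Introduce
real unknowns $t_i$, $\nu_i(x)$ and $d_i(x)$, where $d_i$ stands for
$t_i\cdot r_i$. Require $\nu_0=\mathbf{0}$, $\sum_i t_i\leq\tb$ and,
for all $1\leq i\leq m$ and $x\in X$:
\begin{itemize}
\item $t_i>0$ and $d_i(x)\in t_i\cdot\rate(\ell_{i-1})(x)$ if the
  $i$-th delay was guessed positive, and $t_i=d_i(x)=0$ otherwise;
\item $\nu_{i-1}$ satisfies $\inv(\ell_{i-1})$, and $\nu_{i-1}+d_i$
  satisfies $\inv(\ell_{i-1})$ and $g_i$;
\item $\nu_i(x)=0$ if $x\in Y_i$, and $\nu_i(x)=\nu_{i-1}(x)+d_i(x)$
  otherwise.
\end{itemize}
This is a system of strict and non-strict linear inequalities, of
exponential size. It has a solution iff some run that matches the
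guesses is a witness for Problem~\ref{prob:tbr}. To test this,
replace each strict inequality $p<q$ by $p+\varepsilon\leq q$, add
$\varepsilon\leq1$, and check whether the maximum of $\varepsilon$
exists and is positive. Linear programs are solvable in polynomial
time~\cite{Sch86}, so the problem is in \nexp.

\paragraph{\nexp-hardness}
A \emph{two-stack machine} has a finite non-deterministic control and
two initially empty stacks, over an alphabet $\{1,\ldots,B-1\}$. Each
instruction goes from one control state to another, and performs
$\mathsf{push}\ a$ or $\mathsf{pop}\ a$ on one of the stacks. The
latter is enabled only if $a$ is on top. The machine accepts by
reaching an accepting control state.

Such a machine simulates a one-tape Turing machine in the usual
way~\cite{HU79}. It first pushes two bottom markers and the input. It
then keeps the tape to the left of the head on one stack and the rest
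on the other, and spends a constant number of instructions per
move. So fix a language $L$ in \nexp. From a word $w$ we can compute
in polynomial time a two-stack machine $M$ and a number $N$, in
binary, such that $M$ accepts within $N$ instructions if $w\in L$,
and does not accept at all otherwise. The initial control state of
$M$ is not accepting.

We write stacks with the top on the left, and encode them in base
$-B$:
\[
  \Val(\epsilon)=0,\qquad \Val(au)=a-\Val(u)/B .
\]
By induction, $0\leq\Val(u)<B$ and $a-1<\Val(au)\leq a$. Hence
\begin{equation}\label{eq:top}
  \text{$a$ is on top of $u$}\quad\text{iff}\quad 0\leq a-\Val(u)<1 .
\end{equation}
Suppose that a variable $x$ holds $v=\Val(u)$ and that a spare
variable $y$ is null. We perform an operation on $u$ in a single
location, with the following rates and outgoing guard. The guard
determines the delay, and hence the exit value of $y$.
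\[
  \begin{array}{l|cc|l|l|l}
    \text{operation} & \dot x & \dot y & \text{guard} & \text{delay}
      & \text{exit value of }y\\ \hline
    \mathsf{push}\ a & B & 1 & x=aB & a-v/B & a-v/B\\
    \mathsf{pop}\ a & 1 & B & x=a\ \wedge\ y<B & a-v & B\cdot(a-v)
  \end{array}
\]
The guard of $\mathsf{push}\ a$ can always be met, and then
$y=\Val(au)$. The guard of $\mathsf{pop}\ a$ can be met iff $0\leq
a-v<1$. By~(\ref{eq:top}) this means that $u=au'$ for some $u'$, and
then $y=\Val(u')$. In both cases the delay is less than $B$, and $y$
encodes the new stack. The outgoing edge resets $x$, which becomes
the spare variable.

The \shadp $\cH_M$ has three variables and only trivial invariants.
Its locations are $\goal$, where all rates are $0$, and the pairs
$(\iota,\theta)$, where $\iota$ is an instruction and $\theta$ is one
of the six ways to give the roles `first stack', `second stack' and
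`spare' to the variables. In $(\iota,\theta)$, let $x$ be the
variable of the stack used by $\iota$, and $y$ the spare one. Their
rates are given by the table, and the third variable has rate $0$.
Every edge leaving $(\iota,\theta)$ carries the guard of the table
and resets $x$. There is such an edge to $(\iota',\theta')$ whenever
$\iota'$ starts in the control state where $\iota$ ends and $\theta'$
is $\theta$ with the roles of $x$ and $y$ exchanged. There is also
one to $\goal$ if $\iota$ ends in an accepting state. A location
$(\iota,\theta)$ is initial if $\iota$ starts in the initial control
state.

The null valuation encodes two empty stacks. By induction on the
number of steps, $\cH_M$ reaches $\goal$ in $k$ steps from an initial
location and the null valuation iff $M$ has an accepting computation
of $k$ instructions, and such a run lasts at most $Bk$ time units. So
$w\in L$ iff $\goal$ is reachable within $\tb=BN$. As $\cH_M$ and
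$\tb$ are computed in polynomial time, this completes the proof of
Theorem~\ref{theo:main}.

\section{Computing fixpoints}
\label{sec:fixpoints}

As observed in~\cite{BDGORW12}, a bound on the length of runs also
makes time-bounded fixpoint iterations terminate. Given a set $S$ of
states, let $R_0=S\times\{0\}$. Let $R_{i+1}$ consist of $R_i$ and of
all pairs $(s',d+t)$ such that $(s,d)\in R_i$, a legal step of delay
$t$ leads from $s$ to $s'$, and $d+t\leq\tb$. Then $R_i$ lists the
last states and durations of the runs from $S$ that have at most $i$
steps and duration at most $\tb$. Equivalent runs give the same pair,
so the sequence is constant from $i=F(\cH,\tb)$ on, with $F$ modified
as in Corollary~\ref{cor:length} if the rates are unbounded. The same
holds for the backward iteration, since equivalent runs also have the
same first state.

\end{document}
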